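\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,cite}
\usepackage[title]{appendix}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}
\title{Sampling accuracy and long-time behavior of the Random Batch Method at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Random Batch Method for $N$ particles in a periodic box with arbitrary smooth potentials. No smallness, convexity or mixing assumption is made, so phase transitions and metastability are allowed. We prove that the invariant density of the method lies, at every configuration, within a factor $e^{\pm CN\tau}$ of the Gibbs density. Here $\tau$ is the time step, and $C$ is independent of $N$, $\tau$ and the batch size. Consequently the free energy landscape and the exponential order of the mixing time are reproduced up to $O(\tau)$. If the free energy has a unique and nondegenerate global minimizer, the Wasserstein error is $O(\tau)$ uniformly in $N$, however many metastable states there are. Without this condition, an example shows that the error can be of order one as soon as $N\tau$ is large. The proof rests on an oscillation inequality for mean-field Gibbs measures, obtained by resolution of singularities.
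\end{abstract}

\section{Introduction}

Large particle systems are often simulated in order to locate their phases and the barriers between them. These quantities are governed by rare events, on time scales exponentially long in the number of particles. A fast approximate dynamics is useful for this purpose only if its error does not accumulate over such times.

Let $\T=\R/2\pi\mathbb Z$. We consider the interacting particle system (IPS) in $\T^{Nd}$,
\begin{equation}\label{IPS}
\d X_t^i=b(X_t^i)\d t+\frac1{N-1}\sum_{j\ne i}K(X_t^i-X_t^j)\d t+\sqrt2\,\d W_t^i,\qquad i=1,\dots,N,
\end{equation}
where $b=-\nabla U$, $K=-\nabla V$ and $V$ is even. The temperature is absorbed in $U$ and $V$. The invariant distribution is the Gibbs measure
\[
\mu(\d x)\propto\exp\Big(-\sum_iU(x^i)-\frac1{N-1}\sum_{i<j}V(x^i-x^j)\Big)\d x .
\]
By the theorems of Sanov and Varadhan, the empirical measure $\eta_x=\frac1N\sum_i\delta_{x^i}$ satisfies under $\mu$ a large deviation principle with rate $\F-\min\F$, where
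\[
\F(\rho)=\int\rho\log\rho+\mathcal E(\rho),\qquad \mathcal E(\rho)=\int U\,\d\rho+\frac12\int V*\rho\,\d\rho
\]
is the free energy. Its global minimizers are the phases, and its other local minimizers are the metastable states.

The Random Batch Method (RBM) of Jin, Li and Liu \cite{RBM} lowers the cost of a time step from $O(N^2)$ to $O(Np)$, where $p\ge2$ divides $N$. At each time $n\tau$ one draws a new uniform division $\D$ of $\{1,\dots,N\}$ into batches of size $p$. Writing $j\sim i$ when $j\neq i$ is in the batch of $i$, one solves until time $(n+1)\tau$
\begin{equation}\label{RB}
\d\tilde X_t^i=b(\tilde X_t^i)\d t+\frac1{p-1}\sum_{j\sim i}K(\tilde X_t^i-\tilde X_t^j)\d t+\sqrt2\,\d W_t^i .
\end{equation}
This is the random batch interacting particle system (RB--IPS). The chain $\{\tilde X_{n\tau}\}$ has a smooth positive transition density on a compact space, hence a unique invariant distribution $\tilde\mu$.

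Jin, Li, Ye and Zhou \cite{JLYZ} asked whether $\tilde\mu$ is close to $\mu$. For a dissipative drift in $\R^d$ and a sufficiently weak interaction, they proved that both systems contract at a rate independent of $N$, and that $\W_1(\mu,\tilde\mu)\le C\sqrt\tau$. Here $\W_1$ is the Wasserstein distance for the normalized cost $\frac1N\sum_i|x^i-y^i|$. Weak interaction excludes phase transitions. Two questions therefore remain:
\begin{enumerate}
\item For an interaction of arbitrary strength, does $\tilde\mu$ give the right weight to phases, metastable states and barriers?
\item Does the RB--IPS reach equilibrium on the same time scale as the IPS?
\end{enumerate}

Later work improved the order in $\tau$ but did not reach this regime. Ye and Zhou \cite{YZ} extended \cite{JLYZ} to the time-discrete scheme. Huang, Jin and Li \cite{HJL} bounded the relative entropy per particle with respect to the mean-field limit by $O(\tau^2+1/N)$, uniformly in time. They assume a log-Sobolev inequality and a confinement that dominates the interaction. The sharp estimates of Li, Wang and Jin \cite{LWJ} need no smallness, but they grow exponentially in time. Guillin, Le Bris and Monmarch\'e \cite{GLM} studied the Curie--Weiss model and an effective double-well dynamics, and found that random batches lower the critical temperature.

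The obstacle is that the usual long-time bounds multiply a local error by a relaxation time. With metastable states the log-Sobolev constant degenerates \cite{DGPS}, and the relaxation time can be of order $e^{cN}$. Such bounds then require an exponentially small time step. Moreover, Wasserstein distances and relative entropy do not detect events of probability $e^{-cN}$.

Our argument does not use the relaxation time. It combines two statements.
\begin{enumerate}
\item \textbf{Effective drift.} Averaged over one step, the stationary law of the RB--IPS is exactly invariant for the IPS with an additional force. This force is $O(\tau)$ for every particle and every configuration.
\item \textbf{Oscillation inequality.} A gradient force of Euclidean size $\kappa$ changes $\log\mu$ by at most $C\kappa\sqrt N$, because $\T^{Nd}$ has diameter of order $\sqrt N$. We show that the same bound holds for every smooth force of size $\kappa$, gradient or not, at every temperature.
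\end{enumerate}
The second statement is the main work. It is an analogue of the entrywise stability of stationary vectors of finite Markov chains \cite{OC}, where the constant depends on the number of states and not on the spectral gap. The role of the states is played by finitely many charts of a resolution of singularities of the free energy.

Our main result is that for all smooth $U$ and $V$,
\begin{equation}\label{main}
e^{-CN\tau}\le\frac{\d\tilde\mu}{\d\mu}(x)\le e^{CN\tau}\qquad\text{for every }x\in\T^{Nd},
\end{equation}
with $C$ independent of $N,\tau,p$. It also holds for the Euler--Maruyama version of \eqref{RB}. Thus the free energy per particle of every event, however rare, is correct to $O(\tau)$. For the second question we prove that the mixing times satisfy
\[
\frac1N\big|\log\tilde t_{\rm mix}-\log t_{\rm mix}\big|\le C\Big(\tau+\frac{\log N}N\Big).
\]
We also show that $\W_1(\mu,\tilde\mu)\le C\tau$ when $\F$ has a unique, nondegenerate global minimizer. Some such condition is needed: we give a model with $\W_1(\mu,\tilde\mu)\ge c$ whenever $\tau$ is small and $N\tau$ is large. So the bound of \cite{JLYZ} does not extend to all periodic interactions, and $N\tau$ is the correct parameter in \eqref{main}.

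Unlike \cite{JLYZ}, we work on the torus and with gradient forces. The constant $C$ is not explicit, and we do not track the improvement for large $p$.

Section \ref{s:drift} derives the effective drift, and Section \ref{s:osc} proves the oscillation inequality. Section \ref{s:error} contains the error estimates and the example. Four technical lemmas are proved in the Appendix.

\section{Effective Drift of RB--IPS}\label{s:drift}

The following is the only standing assumption.

\begin{assumption}[potentials]
$U,V\in C^\infty(\T^d)$, $V$ is even, and $0<\tau\le1$.
\end{assumption}

Unless stated otherwise, $C,c>0$ depend only on $d,U,V$, and $f\asymp g$ means $cg\le f\le Cg$. We identify measures with their densities and write $\nu(F)=\int F\,\d\nu$. For $v\in\R^{Nd}$, $|v|$ is the Euclidean norm and $|v|_1=\sum_i|v^i|$. Let $B$ and $B_\D$ be the drifts of \eqref{IPS} and \eqref{RB}, and put $L=\Delta+B\cdot\nabla$ and $L_\D=\Delta+B_\D\cdot\nabla$. The transition kernels are $p_t$ and $\tilde p_{n\tau}$. Note that $\E B_\D=B$, and that the IPS is the case $p=N$. The interaction weights $\mathbf 1_{j\sim i}/(p-1)$ have row and column sums equal to one, so
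\begin{equation}\label{Bbounds}
|\partial_vB_\D|\le C|v|,\qquad |\partial_v^2B_\D|_1+|\partial_v^2\Div B_\D|\le C|v|^2 .
\end{equation}

\subsection{Pointwise gradient estimate}

We begin with a matrix Harnack estimate in the manner of Li--Yau and Hamilton \cite{LY,Ham}. The point is that the constant is independent of $N$.

\begin{lemma}[gradient]\label{l:grad}
Fix an initial distribution and a sequence of divisions, and let $m_t$ be the law of $\tilde X_t$. For $t\ge1$ and every $i$,
\begin{equation}\label{grad}
|\nabla_im_t|\le Cm_t,\qquad \Delta m_t\ge-CNm_t .
\end{equation}
\end{lemma}

\begin{proof}
For $t>0$ the function $u=\log m_t$ is smooth in $x$, and
\[
\partial_tu=\Delta u+|\nabla u|^2-B_\D\cdot\nabla u-\Div B_\D .
\]
Let $\ell(t)=\max\{-\partial_v^2u(t,x):x\in\T^{Nd},\,|v|=1\}\ge0$. Along a coordinate circle, the derivative of $u$ has mean zero and slope at least $-\ell$. Hence
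\begin{equation}\label{periodic}
|\nabla_iu|\le2\pi\sqrt d\,\ell .
\end{equation}
The function $w=\partial_v^2u$ satisfies
\[
\partial_tw=\Delta w+(2\nabla u-B_\D)\cdot\nabla w+2|\nabla\partial_vu|^2-2\partial_vB_\D\cdot\nabla\partial_vu-\partial_v^2B_\D\cdot\nabla u-\partial_v^2\Div B_\D .
\]
At a pair $(x,v)$ attaining $\ell$ we have $\nabla w=0$, $\Delta w\ge0$ and $\nabla\partial_vu=-\ell v$. The function $\ell$ is locally Lipschitz, so \eqref{Bbounds} and \eqref{periodic} give
\[
\ell'\le-2\ell^2+C\ell+C\quad\text{for a.e. }t .
\]
Thus $\ell(t)\le1/t+C$. Now use \eqref{periodic} and $\Delta m_t/m_t\ge\Delta u\ge-Nd\,\ell$.
\end{proof}

For $t\in[0,\tau]$, let $m_t^\D$ be the law at time $t$ of \eqref{RB} with division $\D$, started from $\tilde\mu$. Since $\tilde\mu=\tilde\mu\tilde p_{n\tau}$ for all $n$, this is a finite mixture of densities covered by Lemma \ref{l:grad}. Hence $m_t^\D$ satisfies \eqref{grad}.

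\subsection{Exchange of two particles}

Nearby divisions were compared in integral norms in \cite{DL,LWJ}. Lemma \ref{l:grad} allows a pointwise comparison.

\begin{lemma}[exchange]\label{l:swap}
If $\D'$ is obtained from $\D$ by exchanging two indices, then $m_t^{\D'}\le e^{Ct}m_t^\D$ for $t\in[0,\tau]$.
\end{lemma}

\begin{proof}
The exchange modifies at most $4(p-1)$ pairs, each of weight $1/(p-1)$. Thus
\[
|B_\D-B_{\D'}|_1+|\Div(B_\D-B_{\D'})|\le C .
\]
By \eqref{grad}, $(\partial_t-L_{\D'}^*)m_t^\D=\Div((B_{\D'}-B_\D)m_t^\D)\ge-Cm_t^\D$. So $e^{Ct}m_t^\D$ is a supersolution of the equation for $m_t^{\D'}$, with the same initial value.
\end{proof}

Define the averaged law $\bar m=\frac1\tau\int_0^\tau\E\,m_t^\D\,\d t$.

\begin{theorem}[drift]\label{t:drift}
\begin{enumerate}[(i)]
\item There is a smooth vector field $g$ with $|g^i(x)|\le C\tau$ for all $i,x$, such that
\begin{equation}\label{stationary}
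\Div\big((B+g)\bar m-\nabla\bar m\big)=0 .
\end{equation}
\item $|\log(m_t^\D/\tilde\mu)|\le CN\tau$ for all $\D$ and $t\in[0,\tau]$. In particular $|\log(\bar m/\tilde\mu)|\le CN\tau$.
\item There is a coupling of $\tilde\mu$ and $\bar m$ in which every particle moves by at most $C\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Average the Fokker--Planck equation of $m_t^\D$ over $\D$ and $t$. The time derivative drops out because $\E\,m_\tau^\D=\tilde\mu=m_0^\D$. This gives \eqref{stationary} with
\[
g^i=\sum_{j\ne i}\Big(\omega_{ij}-\frac1{N-1}\Big)K(x^i-x^j),\qquad
\omega_{ij}=\frac1{(p-1)\tau\bar m}\int_0^\tau\E\big[\mathbf 1_{j\sim i}\,m_t^\D\big]\d t .
\]
Clearly $\sum_{j\ne i}\omega_{ij}=1$. Exchanging $j$ and $k$ is a bijection from the divisions with $j\sim i$ to those with $k\sim i$. Lemma \ref{l:swap} gives $\omega_{ij}\le e^{C\tau}\omega_{ik}$, and hence $|(N-1)\omega_{ij}-1|\le C\tau$.

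(ii) By \eqref{grad}, $\partial_tm_t^\D\ge-CNm_t^\D$. Therefore $e^{-CN\tau}\tilde\mu\le m_t^\D\le e^{CN\tau}m_\tau^\D$. Any two divisions differ by at most $N$ exchanges, so $m_\tau^\D\le e^{CN\tau}\E\,m_\tau^{\D'}=e^{CN\tau}\tilde\mu$.

(iii) The density $m_t^\D$ is transported by the smooth field $B_\D-\nabla\log m_t^\D$, whose components are bounded by \eqref{grad}.
\end{proof}

In practice one runs the Euler--Maruyama scheme
\begin{equation}\label{Euler}
X_{n+1}=X_n+\tau B_{\D_n}(X_n)+\sqrt2\,(W_{(n+1)\tau}-W_{n\tau}).
\end{equation}

\begin{lemma}[Euler]\label{l:euler}
Let $\tau\le c$. Theorem \ref{t:drift} remains true if $\tilde\mu$ is the invariant distribution of \eqref{Euler} and $m_t^\D$ is the law of $X_0+tB_\D(X_0)+\sqrt2W_t$ with $X_0\sim\tilde\mu$.
\end{lemma}

The proof is given in the Appendix.

\section{Oscillation Inequality for the Gibbs Measure}\label{s:osc}

Bounding a solution through the flux across its level sets is a classical method \cite{Tal}, and it needs an isoperimetric inequality. The measure $\mu$ has no useful one, because of its bottlenecks. However, the resulting bound turns out to be subadditive under mixtures, whatever their weights. It is therefore enough to split $\mu$ into a bounded number of good pieces. We first study a model for these pieces.

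For a set $A$, let $A^h$ be its open $h$-neighborhood. Its perimeter in $Q$ is
\[
\nu^+(A;Q)=\liminf_{h\downarrow0}h^{-1}\nu\big(Q\cap A^h\setminus A\big),
\]
and we write $\nu^+(A)$ when $Q$ is the whole space.

\subsection{Monomial model}

Let $\alpha\neq0$ and $\beta$ be multi-indices in dimension $n$, and let $\Lambda>0$. The monomial model of type $\pm$ is the measure
\begin{equation}\label{mono}
\nu(\d y)\propto y^\beta e^{\pm\Lambda y^\alpha}\d y\quad\text{on }(0,1)^n .
\end{equation}
In this subsection constants depend only on $\alpha$ and $\beta$. They are independent of $\Lambda$.

\begin{lemma}[Cheeger]\label{l:cheeger}
For every axis-parallel box $Q\subset(0,1)^n$ with sides at most $\lambda$ and every Borel set $A$,
\[
\min\{\nu(Q\cap A),\nu(Q\setminus A)\}\le C\lambda\,\nu^+(A;Q).
\]
\end{lemma}

The proof is given in the Appendix. Applying this lemma at all scales, we show that the reciprocal of the isoperimetric profile is integrable.

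\begin{lemma}[profile]\label{l:profile}
Normalize $\nu$ to be a probability measure. There is a Borel function $G:(0,1)\to[1,\infty]$ with $\int_0^1G\le C$ such that $G(\nu(A))\,\nu^+(A)\ge1$ whenever $0<\nu(A)<1$.
\end{lemma}

\begin{proof}
Let $\lambda=2^{-j}$, $j\ge0$. For a dyadic cube $Q=\prod_l(k_l\lambda,(k_l+1)\lambda)$, let $Q^*$ be the box formed by $Q$ and its neighbors in $(0,1)^n$. Call $Q$ \emph{doubling} if $\nu(Q^*)\le8\cdot3^n\nu(Q)$. Let $T_j\subset\R$ be the closed $(nj+2)$-neighborhood of
\[
\{-\log\nu(Q):Q\text{ is doubling, of side }\lambda\}.
\]

\emph{Step 1: doubling cubes have few masses.} We claim that
\begin{equation}\label{Tj}
|T_j|\le C(j+1)+C\Lambda\min\{1,(\Lambda\lambda)^{-1-1/|\alpha|}\}.
\end{equation}
Normalization only translates $T_j$, so in this step we use the density $y^\beta e^{\pm\Lambda y^\alpha}$ itself. Given $Q$, choose $i$ with the smallest $k_i$ among the indices with $\alpha_i>0$. There are three cases.

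(a) \emph{The type is $-$ and $k_i=0$.} Let $J=\{l:k_l=0\}$ and
\[
m_J(\Lambda)=\int_{(0,1)^J}y^{\beta_J}e^{-\Lambda y^{\alpha_J}}\d y .
\]
Rescaling $y_i$ shows that $m_J(\Lambda)\le m_J(t\Lambda)\le t^{-C}m_J(\Lambda)$ for $t\le1$. On $Q$, integration over the variables in $J$ produces $\lambda^{|J|+|\beta_J|}m_J(t\Lambda)$ with $t\in[\lambda^{|\alpha|},1]$. Hence $|\log\nu(Q)-\log m_J(\Lambda)|\le C(j+1)$. There are at most $2^n$ sets $J$.

(b) \emph{The type is $+$ and $(k_i+1)\lambda=1$.} Then $Q$ occupies the top position in every direction $l$ with $\alpha_l>0$. The density increases in these variables and is a product of powers in the others. Hence $\nu(Q)$ is at least $c\lambda^{C}$ times the total mass.

(c) \emph{All other cubes.} Let $X=\sup_Q\Lambda y^\alpha\le\Lambda$. We have $\Lambda y^\alpha\ge2^{-|\alpha|}X$ on a part $Q'$ of $Q$ with $\nu(Q')\ge2^{-n}\nu(Q)$. For type $-$ take $Q'=Q$, and for type $+$ take the product of the upper halves of the sides. Translate $Q'$ by $\pm\lambda/2$ in direction $i$, the sign being the type. The image lies in $Q^*$, and the density is multiplied by at least $c\exp(cX/(k_i+1))$. So if $Q$ is doubling, then $X\le C(k_i+1)$. By the choice of $i$,
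\[
(k_i+1)\lambda\le(X/\Lambda)^{1/|\alpha|}\le(X/\Lambda)^{1/(|\alpha|+1)} .
\]
These two inequalities give $X\le C\Lambda(\Lambda\lambda)^{-1-1/|\alpha|}$. Also $|\log\nu(Q)|\le X+C(j+1)$. This proves \eqref{Tj}.

\emph{Step 2: a set of small perimeter has the mass of a doubling cube.} Let $E$ be the lighter of $A$ and its complement. Each point lies in at most $3^n$ boxes $Q^*$, so Lemma \ref{l:cheeger} gives
\[
\sum_Q\min\{\nu(Q^*\cap E),\nu(Q^*\setminus E)\}\le C_1\lambda\,\nu^+(A).
\]
Suppose that
\begin{equation}\label{smallper}
C_1\lambda\,\nu^+(A)\le\nu(E)/2 .
\end{equation}
Call $Q$ \emph{full} if $\nu(Q^*\cap E)>\nu(Q^*)/2$. The other cubes contain at most half of the mass of $E$. Therefore
\[
\sum_{Q\text{ full}}\nu(Q)\ge\frac{\nu(E)}2,\qquad \sum_{Q\text{ full}}\nu(Q^*)\le2\cdot3^n\nu(E).
\]
The full cubes that are not doubling thus have total mass at most $\nu(E)/4$. So some full doubling cube satisfies $\lambda^n\nu(E)/4\le\nu(Q)\le2\nu(E)$, and $-\log\nu(E)\in T_j$.

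\emph{Step 3: conclusion.} For $j=0$ no cube is full, so \eqref{smallper} fails. In particular $\nu^+(A)>0$. If $\nu^+(A)<\infty$, take the first $j$ for which \eqref{smallper} holds. Then $1/\nu^+(A)\le4C_12^{-j}/\nu(E)$ and $-\log\nu(E)\in T_j$. Hence, with $M_*=\min\{M,1-M\}$, we may take
\[
G(M)=1+\frac{4C_1}{M_*}\sum_{j\ge1}2^{-j}\mathbf 1_{T_j}(-\log M_*).
\]
By \eqref{Tj},
\[
\int_0^1G\le1+8C_1\sum_j2^{-j}|T_j|\le C+C\sum_j\min\big\{\Lambda2^{-j},(\Lambda2^{-j})^{-1/|\alpha|}\big\}\le C.\qedhere
\]
\end{proof}

\subsection{Decomposition of the Gibbs measure}

We say that a probability measure $\nu$ satisfies a uniform log-Sobolev inequality if $\Ent_\nu(G)\le C\nu(|\nabla G|^2/G)$ for all smooth $G>0$. Herbst's argument and the entropy inequality \cite{BGL} then give, for bounded $G\ge0$,
\begin{equation}\label{cov}
\operatorname{Cov}_\nu(F,G)^2\le C\|\nabla F\|_\infty^2\,\nu(G)\Ent_\nu(G).
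\end{equation}

The next lemma isolates finitely many unstable modes. The decomposition is that of Bauerschmidt, Bodineau and Dagallier \cite{BBD}. The log-Sobolev inequality in (iii) follows the argument of Wang \cite{Wang} and Monmarch\'e \cite{Mon}. We need uniformity in $z$ and analyticity, so a proof is included in the Appendix.

\begin{lemma}[decomposition]\label{l:dec}
There are $n\ge2$, $R\ge0$ and a smooth map $e:\T^d\to\R^{n-1}$ with $|e|\le R$, all independent of $N$, with the following properties. Put $Z_r=\{z\in\R^{n-1}:|z|<R+r\}$ and
\[
f(z)=\min_\rho\Big\{\F(\rho)+\tfrac12|z-\rho(e)|^2\Big\},\qquad
\mu_z(\d x)\propto\exp\Big(-N\mathcal E(\eta_x)-\tfrac N2|z-\eta_x(e)|^2\Big)\d x .
\]
\begin{enumerate}[(i)]
\item The minimizer $\rho_z$ is unique, and $\rho_z$ and $f(z)$ are real-analytic in $z$.
\item Let $\gamma(\d z)\propto e^{-Nf(z)}\d z$ with $\gamma(Z_1)=1$. Then $\mu\asymp\int_{Z_r}\mu_z\,\gamma(\d z)$ pointwise, for $r=1,2$.
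\item For $z\in Z_2$, $\mu_z$ satisfies a uniform log-Sobolev inequality, and $\mu_z^+(A)\ge c\,I(\mu_z(A))$ for smooth domains $A$. Here $I=\Phi'\circ\Phi^{-1}$, and $\Phi$ is the standard normal distribution function.
\end{enumerate}
\end{lemma}

Since $\nabla_z\mu_z(G)=\operatorname{Cov}_{\mu_z}(\sum_ie(x^i),G)$, inequality \eqref{cov} yields
\begin{equation}\label{zgrad}
|\nabla_z\mu_z(G)|^2\le CN\mu_z(G)\Ent_{\mu_z}(G),\qquad z\in Z_2 .
\end{equation}

\subsection{Estimate of the oscillation}

\begin{theorem}[oscillation]\label{t:osc}
Let $\varphi\in C^\infty(\T^{Nd})$ and $\kappa>0$. Suppose that for every regular value $a$ of $\varphi$,
\begin{equation}\label{flux}
\int_{\{\varphi=a\}}|\nabla\varphi|\,\mu\,\d S\le\kappa\int_{\{\varphi=a\}}\mu\,\d S .
\end{equation}
Then $\osc\varphi:=\max\varphi-\min\varphi\le C\kappa\sqrt N$.
\end{theorem}

\begin{proof}
Let $A_a=\{\varphi\le a\}$ and $M(a)=\mu(A_a)$. By Sard's theorem almost every $a$ in the range of $\varphi$ is regular. For such $a$,
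\[
\mu^+(A_a)=\int_{\{\varphi=a\}}\mu\,\d S,\qquad M'(a)=\int_{\{\varphi=a\}}\frac{\mu}{|\nabla\varphi|}\,\d S>0 .
\]
The Cauchy--Schwarz inequality and \eqref{flux} give
\begin{equation}\label{PM}
\mu^+(A_a)\le\kappa M'(a).
\end{equation}

\emph{Step 1: extreme levels.} Let $\chi(x)=\prod_{l=1}^{Nd}\cos^2(x_l/4)$ on $(-2\pi,2\pi)^{Nd}$, extended by zero. The periodization of $\chi$ equals $1$, and that of $|\nabla\chi|^2/\chi$ equals $Nd/4$. So the periodization of $|\nabla\chi|$ is at most $\sqrt{Nd}/2$.

For a smooth domain $A\subset\T^{Nd}$, consider $H=\chi\mu\mathbf 1_A$ on $\R^{Nd}$. Its integral is $\mu(A)$. Since $|\nabla\log\mu|\le C\sqrt N$, its total variation is at most $\mu^+(A)+C\sqrt N\mu(A)$. Since $\mu\ge e^{-CN}$, its support has volume at most $e^{CN}\mu(A)$. By the sharp $L^1$ Sobolev inequality and H\"older's inequality, the total variation is at least $2\sqrt{Nd}\,|\operatorname{supp}H|^{-1/(Nd)}\int H$. Hence there is a constant $C_0$ such that
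\[
\mu^+(A)\ge c\sqrt N\,\mu(A)^{1-1/(Nd)}\qquad\text{if }\mu(A)\le e^{-C_0N}.
\]
By \eqref{PM}, the levels in the range of $\varphi$ with $M(a)\le e^{-C_0N}$ have total length at most
\[
\frac{C\kappa}{\sqrt N}\int_0^1M^{1/(Nd)-1}\d M\le C\kappa\sqrt N .
\]
The same holds for the levels with $1-M(a)\le e^{-C_0N}$. It remains to bound the length of the interval $\mathcal J$ of the other levels.

\emph{Step 2: reduction to dimension $n$.} As in Ehrhard symmetrization \cite{Ehr}, we replace each $\mu_z$ by one Gaussian variable. On $\Omega=Z_2\times\R$ let
\[
\nu=\gamma\otimes\mathcal N(0,1/N)\propto e^{-N\hat f(z,s)}\d z\,\d s,\qquad\hat f(z,s)=f(z)+s^2/2 .
\]
For $a\in\mathcal J$ define
\[
r_a(z)=N^{-1/2}\Phi^{-1}(\mu_z(A_a)),\qquad\hat A_a=\{(z,s)\in\Omega:s\le r_a(z)\}.
\]
The sets $\hat A_a$ increase with $a$. Apply \eqref{zgrad} to the indicators of $A_a$ and of its complement, and use $I(t)\ge ct\sqrt{\log(1/t)}$ for $t\le1/2$. This shows $|\nabla r_a|\le C$. Hence $(\hat A_a)^h\subset\{s\le r_a+Ch\}$, and for regular $a$ Lemma \ref{l:dec} gives
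\begin{equation}\label{per}
\nu^+(\hat A_a)\le C\sqrt N\int_{Z_2}I(\mu_z(A_a))\,\gamma(\d z)\le C\sqrt N\int_{Z_2}\mu_z^+(A_a)\,\gamma(\d z)\le C\sqrt N\mu^+(A_a).
\end{equation}
Moreover $\mu_z\ge e^{-CN}\mu$, so $|r_a|\le R_1$ for $a\in\mathcal J$, with $R_1$ independent of $N$. Let $\Omega_0=\overline{Z_1}\times[-R_1,R_1]$. By Lemma \ref{l:dec}(ii),
\begin{equation}\label{incr}
M(a')-M(a)\le C\nu\big(\Omega_0\cap\hat A_{a'}\setminus\hat A_a\big),\qquad a<a'\text{ in }\mathcal J .
\end{equation}

\emph{Step 3: resolution of singularities.} We use Hironaka's theorem in the following form (\cite{Ati}, \cite[Theorem 2.3]{Wat}). Let $\hat f$ be real-analytic and nonconstant near $w_0\in\R^n$. There is a proper analytic map $\sigma$ from an $n$-dimensional analytic manifold to a neighborhood of $w_0$ which is an isomorphism over $\{\hat f\ne\hat f(w_0)\}$. At each point of $\sigma^{-1}(w_0)$ there are centered coordinates $y$ in which $\hat f\circ\sigma=\hat f(w_0)\pm y^\alpha$ with $\alpha\ne0$, and $\det D\sigma$ is $y^\beta$ times a nonvanishing function.

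By properness, finitely many small coordinate cubes cover the preimage of a neighborhood of $w_0$. Cover the compact set $\Omega_0$ by finitely many such neighborhoods, split the cubes into orthants, and rescale. We obtain finitely many injective Lipschitz maps $\sigma_j:(0,1)^n\to\Omega$ whose images cover $\Omega_0$ up to a null set. \emph{These maps do not depend on $N$.} By the change of variables formula, there are monomial measures $\nu_j$ of the form \eqref{mono}, with $\Lambda$ proportional to $N$, such that
\begin{equation}\label{cells}
c\,\nu|_{\Omega_0}\le\sum_j(\sigma_j)_*\nu_j\le C\nu .
\end{equation}
The total masses of the $\nu_j$ may differ by exponential factors. They play no role below.

\emph{Step 4: summation over the charts.} Let $A_a^j=\sigma_j^{-1}(\hat A_a)$ and $M_j(a)=\nu_j(A_a^j)$. Since $\sigma_j$ is Lipschitz, \eqref{cells} gives $\nu_j^+(A_a^j)\le C\nu^+(\hat A_a)$. Combining this with \eqref{per}, \eqref{PM}, \eqref{incr} and \eqref{cells}, we find for a.e.\ $a\in\mathcal J$
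\[
\sum_j\nu_j^+(A_a^j)\le C\kappa\sqrt N\,M'(a)\le C_2\kappa\sqrt N\sum_jM_j'(a).
\]
The last sum is positive. So there is an index $j$ with $M_j'(a)>0$ and $\nu_j^+(A_a^j)\le C_2\kappa\sqrt NM_j'(a)$. This property is unchanged when each $\nu_j$ is normalized to a probability measure, which we now do. Then $M_j'(a)>0$ forces $0<M_j(a)<1$. With $G_j$ from Lemma \ref{l:profile},
\[
1\le C_2\kappa\sqrt N\sum_jG_j(M_j(a))M_j'(a)\qquad\text{for a.e. }a\in\mathcal J .
\]
Each $M_j$ is monotone, so integration gives $|\mathcal J|\le C_2\kappa\sqrt N\sum_j\int_0^1G_j\le C\kappa\sqrt N$.
\end{proof}

\begin{corollary}[duality]\label{c:L1}
For every smooth $F$, $\|\nabla F\|_{L^1(\mu)}\le C\sqrt N\|LF\|_{L^1(\mu)}$.
\end{corollary}

\begin{proof}
Let $g$ be a smooth field with $|g|\le1$, and solve $\Div(\mu(\nabla\varphi-g))=0$ with $\mu(\varphi)=0$. Integration over $\{\varphi\le a\}$ gives \eqref{flux} with $\kappa=1$. Hence $\|\varphi\|_\infty\le C\sqrt N$, and
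\[
\mu(g\cdot\nabla F)=\mu(\nabla\varphi\cdot\nabla F)=-\mu(\varphi LF)\le C\sqrt N\|LF\|_{L^1(\mu)} .\qedhere
\]
\end{proof}

\section{Error Estimation at Every Temperature}\label{s:error}

\subsection{Pointwise estimate of the invariant density}

\begin{theorem}[error]\label{t:main}
There is a constant $C$, independent of $N$, $\tau$ and $p$, such that
\[
\sup_{x\in\T^{Nd}}\Big|\log\frac{\d\tilde\mu}{\d\mu}(x)\Big|\le CN\tau .
\]
For $\tau\le c$ the same holds for the invariant distribution of the Euler scheme \eqref{Euler}.
\end{theorem}

\begin{proof}
Let $h=\bar m/\mu$ and $\varphi=\log h$. Since $B=\nabla\log\mu$, equation \eqref{stationary} reads
\begin{equation}\label{phieq}
\Div\big(e^\varphi\mu\,(g-\nabla\varphi)\big)=0 .
\end{equation}
Integrate over $\{\varphi\le a\}$ for a regular value $a$. The factor $e^\varphi$ is constant on the boundary, so \eqref{flux} holds with $\kappa=C\sqrt N\tau\ge\sup|g|$. Theorem \ref{t:osc} gives $\osc\varphi\le CN\tau$. Since $\mu(h)=1$, $\varphi$ vanishes somewhere, and so $|\varphi|\le CN\tau$. Conclude by Theorem \ref{t:drift}(ii), or by Lemma \ref{l:euler} for the Euler scheme.
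\end{proof}

Testing \eqref{phieq} with $\varphi$ gives $\bar m(|\nabla\varphi|^2)=\bar m(g\cdot\nabla\varphi)$. We record for later use that
\begin{equation}\label{hbounds}
|\log h|\le CN\tau,\qquad\mu(|\nabla h|^2/h)\le CN\tau^2 .
\end{equation}

\begin{remark}
For fixed $\tau$ and $N\to\infty$, the large deviation bounds for $\eta_x$ hold under $\tilde\mu$ with the rate $\F-\min\F$, up to an additive error $C\tau$. In particular $\eta_x$ concentrates near $\{\F\le\min\F+C\tau\}$, and every barrier height is correct to $O(\tau)$. The case $p=N$ of \eqref{Euler} is the unadjusted Langevin algorithm, so the theorem covers it as well.
\end{remark}

\subsection{Ergodicity and mixing times}

Let $\lambda_N$ be the spectral gap of $-L$, which may be exponentially small. Let $t_{\rm mix}$ be the first time $t$ with $\sup_x\|\delta_xp_t-\mu\|_{\rm TV}\le1/4$. Define $\tilde t_{\rm mix}\in\tau\mathbb N$ in the same way for the RB--IPS and $\tilde\mu$.

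\begin{theorem}[mixing]\label{t:mix}
For every initial distribution $\nu$ and every $n\ge0$,
\begin{equation}\label{chi}
\chi^2(\nu\tilde p_{n\tau}|\tilde\mu)\le\exp\big(-2e^{-CN\tau}\lambda_Nn\tau\big)\,\chi^2(\nu|\tilde\mu).
\end{equation}
Moreover,
\[
cN^{-3}e^{-CN\tau}\le\tilde t_{\rm mix}/t_{\rm mix}\le CNe^{CN\tau}.
\]
\end{theorem}

\begin{proof}
By Theorems \ref{t:drift}(ii) and \ref{t:main}, $|\log(m_t^\D/\mu)|\le CN\tau$. Hence $m_t^\D$ satisfies a Poincar\'e inequality with gap $e^{-CN\tau}\lambda_N$. Let $\nu_t^\D$ be the evolution of $\nu$ with division $\D$. Both densities solve the same Fokker--Planck equation, so
\[
\frac{\d}{\d t}\chi^2(\nu_t^\D|m_t^\D)=-2\int\Big|\nabla\frac{\nu_t^\D}{m_t^\D}\Big|^2m_t^\D\le-2e^{-CN\tau}\lambda_N\,\chi^2(\nu_t^\D|m_t^\D).
\]
Averaging over $\D$ at $t=\tau$ and using the joint convexity of $\chi^2$ gives \eqref{chi}.

By Lemma \ref{l:grad}, the transition densities of both systems at times $t\ge1$ lie between $e^{-CN}$ and $e^{CN}$. Also $\lambda_N\le C$, as one sees by testing with a function of one particle. Together with the standard bound $t_{\rm mix}\ge(\log2)/\lambda_N$, this gives
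\[
c/\lambda_N\le t_{\rm mix}\le CN/\lambda_N,\qquad\tilde t_{\rm mix}\le CNe^{CN\tau}/\lambda_N .
\]

For the remaining bound, take $F$ with $LF=-\lambda_NF$ and $\|F\|_{L^1(\mu)}=1$. Then $\mu(F)=0$ and $\|F\|_\infty=e^{\lambda_N}\|p_1F\|_\infty\le e^{CN}$. Since $|B_\D-B|\le C\sqrt N$, Corollary \ref{c:L1} gives $\|L_\D F\|_{L^1(\mu)}\le CN\lambda_N$. The kernel $\tilde p_\tau$ is a contraction of $L^1(\tilde\mu)$, so
\[
\|\tilde p_{n\tau}F-F\|_{L^1(\tilde\mu)}\le n\,\E\int_0^\tau m_t^\D(|L_\D F|)\,\d t\le Cn\tau Ne^{CN\tau}\lambda_N .
\]
On the other hand, $\|F-a\|_{L^1(\mu)}\ge1/2$ for every constant $a$, so $\|F-\tilde\mu(F)\|_{L^1(\tilde\mu)}\ge\frac12e^{-CN\tau}$. Take $n\tau=k\tilde t_{\rm mix}$. Then $\|\tilde p_{n\tau}F-\tilde\mu(F)\|_\infty\le2^{1-k}\|F\|_\infty$. When $k$ is a large multiple of $N$, this is less than half of the preceding lower bound. Hence $\tilde t_{\rm mix}\ge cN^{-2}e^{-CN\tau}/\lambda_N$.
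\end{proof}

\subsection{Estimate of $\W_1(\mu,\tilde\mu)$}

The next condition concerns only the global minimum of $\F$. It allows any number of metastable states, and hence exponentially slow mixing.

\begin{assumption}[single phase]\label{a:phase}
$\F$ has a unique global minimizer $\rho_*$, and $\int\xi^2/\rho_*+\int\xi\,V*\xi>0$ for every continuous $\xi\ne0$ with $\int\xi=0$.
\end{assumption}

\begin{theorem}[Wasserstein]\label{t:W1}
Under Assumption \ref{a:phase}, $\W_1(\mu,\tilde\mu)\le C\tau$, with $C$ independent of $N,\tau,p$. The same holds for the Euler scheme.
\end{theorem}

\begin{proof}
Since $\W_1\le C$, we may assume that $\tau$ is small. The function $f$ has the unique minimizer $z_*=\rho_*(e)\in Z_1$. For $v\neq0$ and $\xi=\partial_v\rho_z|_{z=z_*}$,
\[
\partial_v^2f(z_*)=\int\xi^2/\rho_*+\int\xi\,V*\xi+|v-\xi(e)|^2>0 .
\]
So $f$ is strongly convex on a small ball $Z_*$ around $z_*$. Write $\mu=\omega\int_{Z_1}\mu_z\gamma(\d z)$ with $\omega\asymp1$. Let $\mu^0$ be the contribution of $Z_*$, and let $\mu^1=\mu-\mu^0$. The mass of $\mu^1$ is at most $Ce^{-cN}$.

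Let $\gamma_*$ be $\gamma$ conditioned on $Z_*$. The Bakry--\'Emery criterion and \eqref{zgrad} give
\[
\Ent_{\gamma_*}(\mu_z(G))\le\frac CN\int\frac{|\nabla_z\mu_z(G)|^2}{\mu_z(G)}\,\d\gamma_*\le C\int\Ent_{\mu_z}(G)\,\d\gamma_* .
\]
By the chain rule for entropy and Lemma \ref{l:dec}(iii), $\int\mu_z\,\d\gamma_*$ satisfies a uniform log-Sobolev inequality. By the Holley--Stroock lemma, so does the normalization of $\mu^0$.

Let $F$ satisfy $|\nabla_iF|\le1/N$ for all $i$, and $\mu^0(F)=0$. Then $|F|\le C$ and $|\nabla F|\le N^{-1/2}$. By \eqref{cov} and \eqref{hbounds},
\[
|\bar m(F)-\mu(F)|\le|\mu^0(hF)|+|\mu^1((h-1)F)|\le C\tau+CN\tau e^{CN\tau-cN}\le C\tau .
\]
By Kantorovich duality, $\W_1(\mu,\bar m)\le C\tau$. Theorem \ref{t:drift}(iii) completes the proof.
\end{proof}

\subsection{Failure of uniform convergence}

Theorem \ref{t:main} shows that $\tilde\mu$ is always close to $\mu$ in total variation when $N\tau$ is small. This threshold cannot be improved, even in the much weaker distance $\W_1$.

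\begin{theorem}[sharpness]\label{t:ex}
Let $d=p=2$. There are smooth $U,V$ and constants $c,C>0$ such that $\W_1(\mu,\tilde\mu)\ge c$ for all $\tau\le c$ and all even $N\ge C/\tau$.
\end{theorem}

In particular, $N\tau$ in Theorem \ref{t:main} cannot be replaced by $N^a\tau^b$ with $a<b$. The example has a circle of phases that are equally likely under $\mu$, and the batch noise creates a slow drift along this circle. For $x=(x_1,x_2)\in\T^2$ take
\[
V(x)=-J\cos x_1,\quad J>2,\qquad e^{-U(x)}=w(x):=1+\varepsilon a(x_1)\cos kx_2 .
\]
The construction in Lemma \ref{l:dec} gives $e=\sqrt J(\cos x_1,\sin x_1)$, $\rho_z\propto we^{z\cdot e}$ and $\mu_z=\rho_z^{\otimes N}$. Up to a constant, $f(z)=\frac12|z|^2-\log I_0(\sqrt J|z|)$, where $I_0$ is the modified Bessel function. The function $I_0'/I_0$ is strictly concave on $(0,\infty)$ \cite{Pea}. Hence the critical set of $f$ consists of a nondegenerate local maximum at $0$ and a circle $|z|=r_*$ of minima, nondegenerate in the radial direction. The phases are
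\[
\rho^\theta(x)=q(x_1-\theta)w(x),\qquad q(x_1)\propto e^{\sqrt Jr_*\cos x_1},\qquad\theta\in\T .
\]
Let $L_2$ be the generator of one batch of two particles. It acts on functions on $\T^2$ by regarding them as functions of the first particle. Define $\phi^\theta$, with mean zero, and $v(\theta)$ by
\[
-\Div(\rho^\theta\nabla\phi^\theta)=\partial_\theta\rho^\theta,\qquad
\psi^\theta=\frac{\phi^\theta}{\rho^\theta(|\nabla\phi^\theta|^2)},\qquad
v(\theta)=(\rho^\theta\otimes\rho^\theta)(L_2^2\psi^\theta).
\]
Note that $\int\psi^\theta\partial_\theta\rho^\theta=1$. The following lemma is proved in the Appendix.

\begin{lemma}[phase drift]\label{l:v}
One can choose $a\in C^\infty(\T)$, $k\in\mathbb N$ and $\varepsilon>0$ so that $w>0$ and $v$ is not constant.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:ex}]
\emph{Step 1: concentration near the circle.} Let $\|\cdot\|$ be the norm of $H^{-3}(\T^2)$, for which $x\mapsto\delta_x$ is Lipschitz. Let $D(x)$ be the distance from $\eta_x$ to $\{\rho^\theta:\theta\in\T\}$. We claim that for small $\tau$,
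\begin{equation}\label{conc}
\tilde\mu(D^2)\le C(\tau^2+1/N).
\end{equation}
Let $D_0=\min\{D,\|\eta_x-\rho_0\|\}$, where $\rho_0$ corresponds to $z=0$. By the nondegeneracy above, $D_0\le\|\eta_x-\rho_z\|+C|\nabla f(z)|$ for all $z\in Z_1$. Under $\mu_z$, the function $\|\eta_x-\rho_z\|$ has mean and Lipschitz constant at most $CN^{-1/2}$. Gaussian concentration and the entropy inequality give
\[
N\mu_z\big(h\|\eta_x-\rho_z\|^2\big)\le C\Ent_{\mu_z}(h)+C\mu_z(h).
\]
The field $\nabla f=z-\rho_z(e)$ points outward on $\partial Z_1$. Integration by parts therefore gives
\[
N\int_{Z_1}|\nabla f|^2\mu_z(h)\,\d\gamma\le\int_{Z_1}\big(\mu_z(h)\Delta f+\nabla f\cdot\nabla_z\mu_z(h)\big)\d\gamma .
\]
By Young's inequality and \eqref{zgrad}, the left side is at most $C+C\int_{Z_1}\Ent_{\mu_z}(h)\,\d\gamma$. This last integral is at most $CN\tau^2$, by Lemma \ref{l:dec} and \eqref{hbounds}. Hence $\bar m(D_0^2)\le C(\tau^2+1/N)$.

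The event that $\eta_x$ lies in a small fixed ball around $\rho_0$ has $\mu$-probability at most $Ce^{-cN}$. For small $\tau$, the same is true under $\bar m$ by \eqref{hbounds}. Outside this event $D\le CD_0$. Now \eqref{conc} follows from Theorem \ref{t:drift}(iii).

\emph{Step 2: an almost conserved observable.} Choose $\Gamma\in C^\infty(\T)$ with $\Gamma'=v-\frac1{2\pi}\int v$. Let $\zeta\ge0$ be a smooth cutoff, equal to $1$ near $r_*$ and to $0$ near $0$. With $\vartheta=\arg\rho(e)$, set
\[
\Psi(\rho)=\zeta(|\rho(e)|)\big[\Gamma(\vartheta)+\Gamma'(\vartheta)\,(\rho-\rho^\vartheta)(\psi^\vartheta)\big],\qquad F(x)=\Psi(\eta_x).
\]
Since $\int\psi^\theta\partial_\theta\rho^\theta=1$, the functional derivative on the circle is $\Psi'(\rho^\theta)=\Gamma'(\theta)\psi^\theta$.

Given $\D$, consider the averages $\frac1N\sum_i\sum_{j\sim i}\psi(\eta_x(e),x^i,x^j)$ with $\psi$ smooth. The function $F$ is of this form. By the chain rule, $L_\D$ maps a product of such averages to a finite sum of such products, with coefficients $1$ or $1/N$. In particular $|L_\D^3F|\le C$. Under $\E$, one or two randomly chosen batches are distributed as independent samples from $\eta_x^{\otimes2}$, up to $O(1/N)$ in total variation. Put $\mathcal A(\rho)[\psi]=\rho^{\otimes2}(L_2\psi)$. Keeping the leading terms, we obtain with $\eta=\eta_x$
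\begin{align*}
LF&=\mathcal A(\eta)[\Psi'(\eta)]+O(1/N),\\
\E L_\D^2F&=\eta^{\otimes2}\big(L_2^2\Psi'(\eta)\big)+\big(\mathcal A(\eta)\otimes\mathcal A(\eta)\big)[\Psi''(\eta)]+O(1/N).
\end{align*}
The leading terms are smooth functions of $\eta\in H^{-3}$.

For smooth positive $\rho$ we have $\mathcal A(\rho)[\psi]=-\int\rho\nabla\psi\cdot\nabla(\log\rho+U+V*\rho)$. The function $\log\rho^\theta+U+V*\rho^\theta$ is constant, so $\mathcal A(\rho^\theta)=0$. Moreover, for $\int\xi=0$,
\[
\frac{\d}{\d t}\Big|_{t=0}\mathcal A(\rho^\theta+t\xi)[\phi^\theta]
=-\int\partial_\theta\rho^\theta\Big(\frac\xi{\rho^\theta}+V*\xi\Big)
=-\int\xi\,\partial_\theta\big(\log\rho^\theta+V*\rho^\theta\big)=0 .
\]
Thus $\mathcal A(\rho)[\Psi'(\rho)]$ vanishes to second order on the circle. Let $G(x)=\zeta(|\eta_x(e)|)\,(\Gamma'v)(\arg\eta_x(e))$. We have shown that
\[
|LF|\le C(D^2+1/N),\qquad|\E L_\D^2F-G|\le C(D+1/N).
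\]

\emph{Step 3: conclusion.} The invariance of $\tilde\mu$ gives
\[
0=\tilde\mu\big(\E e^{\tau L_\D}F-F\big)=\tau\tilde\mu(LF)+\frac{\tau^2}2\tilde\mu(\E L_\D^2F)+O(\tau^3).
\]
By \eqref{conc}, $|\tilde\mu(G)|\le C(\tau+1/(N\tau))$. Under $\mu$, integrating out the second coordinates removes $w$, so the law of $\eta_x(e)$ is rotation invariant. It concentrates on $|z|=r_*$. Hence $\mu(G)\to\frac1{2\pi}\int|\Gamma'|^2$ as $N\to\infty$, and this limit is positive by Lemma \ref{l:v}. Finally $|\nabla_iG|\le C/N$, so $\W_1(\mu,\tilde\mu)\ge c\,|\mu(G)-\tilde\mu(G)|$.
\end{proof}

\begin{appendices}
\section{Proof of technical lemmas}

\begin{proof}[\textbf{Proof of Lemma \ref{l:euler}}]
Let $T(x)=x+tB_\D(x)$ with $t\le\tau\le c$. The matrix $DB_\D$ has bounded absolute row and column sums. So $T$ is a diffeomorphism, and $(DT)^{-1}$ has norm at most $1+Ct$ for both $|\cdot|$ and $|\cdot|_1$. Let $S=T^{-1}$ and $\mathcal G=\log\det DT$. By \eqref{Bbounds},
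\[
|\partial_vS|\le(1+Ct)|v|,\qquad|\partial_v^2S|_1\le Ct|v|^2 .
\]
The absolute values of the entries of $\partial_vDB_\D$ and of $\partial_v^2DB_\D$ sum to at most $C|v|_1$ and $C|v|^2$, respectively. The Hilbert--Schmidt norm of $\partial_vDB_\D$ is at most $C|v|$. Differentiating the determinant gives
\[
|\mathcal G|\le CNt,\qquad|\nabla_i\mathcal G|\le Ct,\qquad|\partial_v^2\mathcal G|\le Ct|v|^2 .
\]

For a smooth positive density $m$, let $\ell(m)=\max_{x,|v|=1}(-\partial_v^2\log m)$. The density $r_t^\D=T_*\tilde\mu$ satisfies $\log r_t^\D=(\log\tilde\mu-\mathcal G)\circ S$. With \eqref{periodic} this yields
\[
\ell(r_t^\D)\le\ell_1:=(1+C\tau)\ell(\tilde\mu)+C\tau .
\]
For the heat equation, the proof of Lemma \ref{l:grad} gives $\ell'\le-2\ell^2$. Hence $m_t^\D=e^{t\Delta}r_t^\D$ satisfies $\ell(m_t^\D)\le\ell_1/(1+2t\ell_1)$. Sums of log-convex functions are log-convex, so upper bounds on $\ell$ pass to mixtures. Thus $\ell(\tilde\mu)\le\ell_1/(1+2\tau\ell_1)$. Since $\ell(\tilde\mu)$ is finite, this forces $\ell(\tilde\mu)\le C$. So $\tilde\mu$, $r_t^\D$ and $m_t^\D$ all satisfy \eqref{grad}.

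An exchange of two indices changes $S$ by at most $Ct$ in $|\cdot|_1$, and changes $\mathcal G$ by at most $Ct$. So $r_t^{\D'}\le e^{Ct}r_t^\D$, and Lemma \ref{l:swap} holds. Similarly $|\log(r_t^\D/\tilde\mu)|\le CNt$, so $m_t^\D$ is within a factor $e^{CN\tau}$ of $e^{t\Delta}\tilde\mu$. By \eqref{grad},
\[
e^{-CN\tau}\tilde\mu\le e^{t\Delta}\tilde\mu\le e^{CN\tau}e^{\tau\Delta}\tilde\mu .
\]
Together with $\tilde\mu=\E\,m_\tau^\D$, this proves (ii).

The density $m_t^\D$ solves the Fokker--Planck equation with drift $\hat B(x)=\E[B_\D(X_0)\mid X_t=x,\D]$, where $X_t=T(X_0)+\sqrt2W_t$. Its components are bounded, which gives (iii). For (i) it remains to show $|\hat B^i-B_\D^i|\le Ct$.

First, $|B_\D^i(X_0)-B_\D^i(T(X_0))|\le Ct$. Next, given $X_t=x$ we have $T(X_0)=x+\xi$, where $\xi$ has density proportional to $r_t^\D(x+\xi)e^{-|\xi|^2/4t}$ on $\R^{Nd}$. Integration by parts gives
\[
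\E\xi^j=2t\,\E\nabla_j\log r_t^\D,\qquad\E|\xi^j|^2=2dt+2t\,\E\big[\xi^j\cdot\nabla_j\log r_t^\D\big].
\]
By \eqref{grad} both are $O(t)$. A second-order Taylor expansion of $B_\D^i$ at $x$ finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{l:cheeger}}]
We use the localization theorem of Kannan, Lov\'asz and Simonovits \cite[Theorem 2.7]{KLS}. Let $S_1,S_2$ be disjoint relatively closed subsets of a convex set $O$, and let $S_3=O\setminus(S_1\cup S_2)$. If
\begin{equation}\label{three}
\nu(S_1)\nu(S_2)\le\Theta\,\nu(S_3)\nu(O)
\end{equation}
holds for all measures with exponential density on segments in $O$, then it holds for all finite log-concave measures on $O$.

Consider first a unimodal density on an interval of length $l$, with $\operatorname{dist}(S_1,S_2)\ge h$. Each component of $S_3$ lying between $S_1$ and $S_2$ has length at least $h$. On one of its two sides, the density is at most its infimum over the component. That side has at most $l/h$ times the mass of the component. Summing over the components gives \eqref{three} with $\Theta=l/h$.

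\emph{Type $-$.} In the coordinates $s_i=-\log y_i$ the box $Q$ is convex, and the density
\[
\exp\Big(-\sum_i(\beta_i+1)s_i-\Lambda e^{-\alpha\cdot s}\Big)
\]
is log-concave. A segment $s_0+tv$ corresponds to a curve $y(t)$ in $Q$ with monotone coordinates. Its length in the maximum norm is at most $n\lambda$, and its speed $\max_i|v_i|y_i(t)$ is log-convex in $t$. So an exponential density in $t$ becomes a unimodal density with respect to arclength. Hence \eqref{three} holds for $\nu|_Q$ with $\Theta=C\lambda/h$, whenever $S_1,S_2$ are at distance at least $h$ in the variable $y$. Take $S_1=Q\cap\overline A$ and $S_2=Q\setminus A^h$, and let $h\downarrow0$.

\emph{Type $+$.} Let $Q=\prod_i(a_i,b_i)$, and let $Q'$ be the product of the upper halves of its sides. On $Q'$ the change of variables $u_i=b_i(y_i/b_i)^{|\alpha|}$ is bi-Lipschitz with uniform constants, and $y^\beta$ varies by a bounded factor. In these variables $y^\alpha$ is a multiple of a weighted geometric mean, hence concave. So $\nu|_{Q'}$ is comparable to a log-concave measure on a box of diameter at most $C\lambda$. By \eqref{three} and the coarea inequality, every Lipschitz function $F$ satisfies, after subtraction of a constant,
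\[
\int_{Q'}|F|\,\d\nu\le C\lambda\int_{Q'}|\nabla F|\,\d\nu .
\]
For a nondecreasing density $\varrho$ on $(a,b)$, translation of the lower half onto the upper half gives
\[
\int_a^b|F|\varrho\le2\int_{(a+b)/2}^b|F|\varrho+(b-a)\int_a^b|F'|\varrho .
\]
The density of $\nu$ is nondecreasing in each variable. Applying the last inequality in each variable in turn, we obtain $\int_Q|F|\,\d\nu\le C\lambda\int_Q|\nabla F|\,\d\nu$. Apply this to $(1-\operatorname{dist}(\cdot,A)/h)_+$ minus a constant, and let $h\downarrow0$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{l:dec}}]
Up to a constant, $V(x)=\sum_kv_k\cos(k\cdot x)$, where $k$ runs over $\mathbb Z^d\setminus\{0\}$ modulo sign. Let $R^2=\sum_k|v_k|$. By the Holley--Stroock lemma, all probability measures on $\T^d$ with potential bounded by $\|U\|_\infty+R^2+R(R+2)$ have a common log-Sobolev constant and a spectral gap at least $c_1>0$. Put $\varepsilon_0=\min\{1/16,c_1/4\}$. Choose a finite set $S$ of modes with $v_k<0$ such that
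\[
\sum_{k\notin S}(1+|k|^2)\,v_k^-\le\varepsilon_0,\qquad v_k^-=\max\{-v_k,0\}.
\]
Let $e(x)=(|v_k|^{1/2}\cos k\cdot x,\ |v_k|^{1/2}\sin k\cdot x)_{k\in S}$, or $e=0\in\R$ if $S$ is empty. Let $V_0=\sum_{k\notin S}v_k\cos(k\cdot x)$. Then $V(x-y)=V_0(x-y)-e(x)\cdot e(y)$, and
\[
\mathcal E_z(\rho):=\mathcal E(\rho)+\tfrac12|z-\rho(e)|^2=\rho(U-z\cdot e)+\tfrac12\rho(V_0*\rho)+\tfrac12|z|^2 .
\]

(i) We have $\int\xi\,V_0*\xi\ge-\varepsilon_0\|\xi\|_{L^1}^2\ge-\varepsilon_0\int\xi^2/\rho$. So $\int\rho\log\rho+\mathcal E_z(\rho)$ is strictly convex. Its minimizer $\rho_z$ is the unique probability density with
\[
\rho=e^{-U-V_0*\rho+z\cdot e}\Big/\int e^{-U-V_0*\rho+z\cdot e}.
\]
This equation is analytic in $(\rho,z)\in C(\T^d)\times\R^{n-1}$. Its linearization $\xi\mapsto\xi+\rho\,(V_0*\xi-\rho(V_0*\xi))$ is a compact perturbation of the identity. An element of the kernel satisfies $\int\xi=0$ and $\int\xi^2/\rho+\int\xi\,V_0*\xi=0$, so it vanishes. The analytic implicit function theorem gives (i).

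(ii) Write $\rho=\rho_z$ and $\Xi(x)=\frac N2\int V_0*(\eta_x-\rho)\,\d(\eta_x-\rho)$. The equation for $\rho$ gives
\[
e^{-N\mathcal E_z(\eta_x)}=e^{-Nf(z)}e^{-\Xi(x)}\rho^{\otimes N}(x).
\]
We have $|\rho^{\otimes N}(\Xi)|\le C$ and $-\Xi\le\frac N2\sum_{k\notin S}v_k^-|\hat\eta_x(k)-\hat\rho(k)|^2$, where $\hat\rho(k)=\int e^{ik\cdot y}\rho(\d y)$. By the inequalities of Jensen and Hoeffding,
\begin{equation}\label{expXi}
\rho^{\otimes N}(e^{-4\Xi})\le\sup_k\rho^{\otimes N}\big(e^{2\varepsilon_0N|\hat\eta_x(k)-\hat\rho(k)|^2}\big)\le C .
\end{equation}
Hence $\rho^{\otimes N}(e^{-\Xi})\asymp1$ and $e^{-Nf(z)}\mu_z\asymp e^{-N\mathcal E_z(\eta_x)}$. Since $|\eta_x(e)|\le R$, for $r=1,2$ we obtain
\[
\int_{Z_r}e^{-Nf(z)}\mu_z(x)\,\d z\asymp N^{-(n-1)/2}e^{-N\mathcal E(\eta_x)} .
\]
The exponent in the definition of $\mu$ differs from $-N\mathcal E(\eta_x)$ by a bounded function. This proves (ii).

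(iii) By the choice of $c_1$, the one-particle conditional laws of $\mu_z$ have gap at least $c_1$ and a uniform log-Sobolev constant. Let $H_z=N\mathcal E_z(\eta_x)$. For $u\in\R^{Nd}$,
\[
\sum_{i\ne j}u^i\cdot\nabla_{ij}^2H_z\,u^j=\frac1N\sum_{k\notin S}v_k\Big(\Big|\sum_j(k\cdot u^j)e^{ik\cdot x^j}\Big|^2-\sum_j(k\cdot u^j)^2\Big)\ge-\Big(\varepsilon_0+\frac CN\Big)|u|^2 .
\]
Let $\mathcal L_i=\Delta_i-\nabla_iH_z\cdot\nabla_i$. Bochner's formula, applied to $\sum_i\mathcal L_i$ and to each $\mathcal L_i$, gives
\[
\mu_z\Big(\big(\textstyle\sum_i\mathcal L_iF\big)^2\Big)\ge\sum_i\mu_z\big((\mathcal L_iF)^2\big)-\Big(\varepsilon_0+\frac CN\Big)\mu_z(|\nabla F|^2)\ge\Big(c_1-\varepsilon_0-\frac CN\Big)\mu_z(|\nabla F|^2).
\]
So $\mu_z$ has gap at least $c_1/2$ for large $N$. The remaining values of $N$ are covered by the Holley--Stroock lemma.

Next write $\Xi=\frac1{2N}\sum_{i,j}\bar V(x^i,x^j)$, where $\bar V$ is $V_0(x-y)$ centered under $\rho$ in both variables. The $i$-th conditional law of $\mu_z$ is $\mu_{z,i}\propto\rho e^{-w_i}$, with
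\[
w_i(y)=\frac1N\sum_{j\ne i}\bar V(y,x^j)+\frac{\bar V(y,y)}{2N}.
\]
Here $\log\rho(e^{-w_i})\ge-\rho(w_i)\ge-C/N$ and $\sum_iw_i(x^i)\ge2\Xi-C$. Let $\nu=G\mu_z$ be a probability measure with conditional laws $\nu_i$. Let $\mathcal H$ denote relative entropy, and put $\mathcal H_0=\mathcal H(\nu|\rho^{\otimes N})$. The conditional log-Sobolev inequalities and the tensorization bound $\sum_i\E_\nu\mathcal H(\nu_i|\rho)\ge\mathcal H_0$ give
\[
C\mu_z(|\nabla G|^2/G)\ge\sum_i\E_\nu\mathcal H(\nu_i|\mu_{z,i})\ge\mathcal H_0+2\nu(\Xi)-C .
\]
By \eqref{expXi} and the entropy inequality, $-4\nu(\Xi)\le\mathcal H_0+C$. Consequently
\[
\mathcal H(\nu|\mu_z)\le\mathcal H_0+\nu(\Xi)+C\le2\big(\mathcal H_0+2\nu(\Xi)\big)+C\le C\mu_z(|\nabla G|^2/G)+C .
\]
This defective inequality and the spectral gap imply a uniform log-Sobolev inequality, by Rothaus' lemma \cite[Proposition 5.1.3]{BGL}.

Finally, $\nabla^2H_z\ge-C$. A log-Sobolev inequality and a lower Hessian bound imply $\mu_z^+(A)\ge c\,I(\mu_z(A))$, with $c$ depending only on these two constants and not on the dimension \cite[Section 4]{BL}.
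\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{l:v}}]
It suffices to show that $v_0(\theta)=(\rho^\theta\otimes\rho^\theta)(L_2^2\phi^\theta)$ takes both signs. Write $\rho,\phi,q$ for $\rho^\theta,\phi^\theta,q(\cdot-\theta)$. The words even and odd refer to reflection of $x_1$ about $\theta$. Let $K_1$ be the first component of $K$, and put
\[
\chi(x_1,y_1)=K_1(x_1-y_1)-K_1*\rho(x_1),\qquad\mathcal X=\chi(x_1,y_1)\partial_{x_1}+\chi(y_1,x_1)\partial_{y_1}.
\]
Then $L_2=\bar L_x+\bar L_y+\mathcal X$, where $\bar L=\Delta+(b+K*\rho)\cdot\nabla$ has invariant measure $\rho$. Since $\int\chi(x_1,y_1)\rho(\d y)=0$,
\[
v_0=(\rho\otimes\rho)(\mathcal X^2\phi)=\int\big(\sigma\,\partial_1^2\phi+\beta\,\partial_1\phi\big)qw\,\d x .
\]
Here $\sigma(x_1)=\int\chi^2\rho(\d y)>0$ is even and $\beta(x_1)=\int\mathcal X\chi\,\rho(\d y)$ is odd. Both are functions of $x_1-\theta$ that do not depend on $w$.

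The equation for $\phi$ is $\Div(qw\nabla\phi)=q'w$. Averaging it over $x_2$ shows that the $x_2$-average of $w\partial_1\phi$ has the form $1-\mathrm{const}/q$, which is even. After an integration by parts, the term containing the odd function $\beta q-(\sigma q)'$ therefore vanishes, and
\[
v_0=-\int\sigma q\,\partial_1w\,\partial_1\phi\,\d x .
\]

For fixed $a$ and $k$, expand $\phi=\phi_0(x_1)+\varepsilon\phi_1(x_1)\cos kx_2+O(\varepsilon^2)$. The first two orders are
\[
(q\phi_0')'=q',\qquad k^2\phi_1-q^{-1}(q\phi_1')'=a'\phi_0' .
\]
Thus $v_0=-\pi\varepsilon^2\int\sigma qa'\phi_1'\,\d x_1+O(\varepsilon^3)$. As $k\to\infty$, $k^2\phi_1\to a'\phi_0'$ in $L^2$, and so
\[
k^2\int\sigma qa'\phi_1'\ \longrightarrow\ -\int(\sigma qa')'a'\phi_0'=\frac12\int a'(x_1)^2\,\Upsilon(x_1-\theta)\,\d x_1,
\]
where $\Upsilon(\cdot-\theta)=(\sigma q)^2\big(\phi_0'/(\sigma q)\big)'$.

The function $\phi_0'$ is even, is not identically zero, and has mean zero. So it changes sign, and $\phi_0'/(\sigma q)$ is not constant. Hence $\Upsilon$ is a nonzero odd function, and it has a nonzero Fourier coefficient at some frequency $m\ge1$. Choose $a'=\sin mx_1+\sin2mx_1$, whose square also has a nonzero coefficient at frequency $m$. The limit above is then a nonzero function of $\theta$ with mean zero, so it has opposite signs at two values of $\theta$. Taking first $k$ large and then $\varepsilon$ small, the same is true of $v_0$.
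\end{proof}
\end{appendices}

\end{document}
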